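# Failure of the zeroth law within a single aging time scale in coupled harmonic oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

Effective temperatures defined from the fluctuation-dissipation theorem (FDT) are expected to obey a zeroth law: interacting systems that age on the same time scale should share one temperature. Garriga and Ritort found, to second order in the coupling, that two sets of harmonic oscillators with sequential Monte Carlo dynamics do not equalize their temperatures. They attributed this to a small thermal conductivity and expected the law itself to remain valid. We show that it fails. We consider $n\ge2$ oscillator glasses at zero temperature, coupled to each other and to one soft set of oscillators with a sufficiently low entropic barrier. For couplings of any strength and any nondegenerate initial state, all the glasses relax on the same time scale, yet no two interacting glasses with different barriers have a common effective temperature. For $n=2$ we obtain the long-time solution in closed form, in terms of a root of a cubic. The two glasses respond to each other and exchange a finite fraction of their energy while their temperatures stay different. For some couplings two aging states are stable, so the limiting temperatures depend on the initial state.

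## I. INTRODUCTION

In an aging system the correlation $C(t,s)$ and the response $G(t,s)$ are not related by the temperature of the bath. Their ratio

$$T_{\rm eff}(t,s)=\frac{\partial_sC(t,s)}{G(t,s)},\qquad t\ge s, \tag{1}$$

defines an effective temperature, which controls thermometer readings and the direction of heat flow [1].

Does this temperature obey a zeroth law? Cugliandolo and Kurchan proposed that two coupled glasses have two options [2,3]. Either their effective temperatures become equal, or their time scales separate so that each scale keeps one temperature. In both cases all observables evolving on a given scale share a temperature, and their cross-correlations are symmetric. This picture is central to the theory of multithermalization [4]. Coupled spherical $p$-spin models have recently been reexamined in Ref. [5].

Garriga and Ritort [6] studied the question for two coupled copies of the oscillator glass of Bonilla, Padilla and Ritort [7]. Working to second order in the coupling, they found that the temperatures equalize when both systems are updated in one move. They do not equalize when the systems are updated in turn, which is the physically relevant case. These authors concluded that the zeroth law is probably valid, but that the conductivity is too small for it to act. They computed that conductivity in linear response in Ref. [8].

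A test of the law itself requires two glasses that stay on one time scale, respond to each other and exchange an appreciable amount of heat. It also requires control of the long-time limit at fixed coupling. The known cases of non-unique effective temperatures concern different observables of a single system [9,10], or modes that do not interact through the Hamiltonian [11]. Coupled linear systems with different temperatures on one time scale are familiar when two external baths impose them [12].

Here we carry out this test with a single bath. We add to the model of Ref. [6] a soft set of oscillators, which plays the role of the fast modes of a real glass. The soft system draws heat from the glasses and slows all of them to the same pace. Their entropic barriers keep their temperatures apart. The dynamical equations are derived for $N\to\infty$ as in Refs. [6,7]. All conclusions are then proved from those equations, with no scaling ansatz and no expansion in the couplings.

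Section II recalls the single glass and Section III defines the coupled model. Section IV treats any number of glasses, and Section V solves the case of two. Section VI states and discusses the results on effective temperatures, and Section VII concludes. Four appendices contain the longer derivations.

## II. A SINGLE OSCILLATOR GLASS

The model of Ref. [7] has energy $\frac K2\sum_{i=1}^Nx_i^2$. A move displaces every $x_i$ by an independent Gaussian amount of variance $\Delta^2/N$. At zero temperature it is accepted if it lowers the energy. The dynamics depends on one parameter,

$$w=K\Delta^2/8, \tag{2}$$

which we call the barrier. We recall three results [6,7].

1. *Relaxation.* At small energy $E$ per oscillator the acceptance rate is exponentially small in $w/2E$, and $2E\simeq w/\ln t$.
2. *Aging.* The correlation is $C(t,s)=C(s,s)\exp(-\int_s^t\gamma)$, with a mobility $\gamma\simeq1/t$.
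3. *Effective temperature.* At long times $T_{\rm eff}\simeq w/\ln s$.

Two isolated glasses with different barriers thus have different temperatures. Both temperatures vanish at long times, so, as in Ref. [6], equalization means that their ratio tends to one.

## III. SEVERAL COUPLED SYSTEMS

We take $n+1$ sets of $N$ oscillators, with $n\ge2$ and

$$H=\frac12\sum_{i=1}^N\sum_{a,b=0}^nK_{ab}\,x_{a,i}\,x_{b,i}. \tag{3}$$

The matrix $K$ is symmetric and positive definite. The sets are updated in turn at zero temperature, set $a$ with its own step $\Delta_a$ and barrier $w_a=K_{aa}\Delta_a^2/8$. Rescaling the variables, we put $K_{aa}=1$. This changes neither the barriers nor the effective temperatures.

Brackets denote the average over $i$. Let $S_{ab}=\langle x_ax_b\rangle$, and define

$$F_a=\sum_bK_{ab}x_b,\qquad T_a=\langle F_a^2\rangle,\qquad y_a=T_a/w_a .$$

Set $a$ has mobility $\gamma_a=\gamma(y_a)$ and noise temperature $\theta_a=T_a\psi(y_a)$, where

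$$\gamma(y)=\frac{2e^{-1/y}}{\sqrt{\pi y}},\qquad \psi(y)=\sqrt{\frac\pi y}\,e^{1/y}\,{\rm erfc}(y^{-1/2})=1-\frac y2+O(y^2). \tag{4}$$

Note that $0<\psi<1$, and that $\gamma$ is increasing for $y<2$. With $\Gamma={\rm diag}(\gamma_a)$ and $\Theta={\rm diag}(\theta_a)$, Appendix A gives

$$\dot S=-\Gamma KS-SK\Gamma+2\Gamma\Theta . \tag{5}$$

The initial state has zero magnetizations and any positive definite $S(0)$. Equation (5) preserves positive definiteness. The energy $E=\frac12{\rm tr}\,KS$ obeys

$$\dot E=-\sum_{a=0}^n\gamma_a(T_a-\theta_a). \tag{6}$$

Since $\sum_aT_a$ is comparable to $E$, the right-hand side stays bounded away from zero as long as $E$ does. Hence $E\to0$.

### A. Correlations, responses and clocks

Let $C_{ab}(t,s)=\langle x_a(t)x_b(s)\rangle$, and let $G_{ab}(t,s)$ be the response of $\langle x_a(t)\rangle$ to a field applied to set $b$ at time $s$. Define $\Phi$ by $\partial_t\Phi=-\Gamma(t)K\Phi$ and $\Phi(s,s)=1$. Then

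$$C=\Phi(t,s)S(s),\qquad G=\Phi(t,s)\Gamma(s), \tag{7}$$

and Eq. (5) gives

$$\partial_sC=\Phi(t,s)\,[2\Theta(s)-S(s)K]\,\Gamma(s). \tag{8}$$

The effective temperature of set $a$ is $T^a_{\rm eff}=\partial_sC_{aa}/G_{aa}$.

We measure the time scale of set $a$ by its clock $m_a(t)=\int_0^t\gamma_a\,dt'$. An isolated glass has $m\simeq\ln t$. The relevant two-time variable below will be

$$u=\ln\frac{\ln t}{\ln s}. \tag{9}$$

### B. The soft system

We call set $0$ the soft system and sets $1,\dots,n$ the glasses. From now on sums and indices refer to the glasses, unless the index $0$ is written. We make two assumptions.

1. Every glass touches the soft system: $k_a\equiv K_{0a}\ne0$.
2. The soft barrier is low: $0<w_0\le w_*$.

The threshold $w_*>0$ depends only on $K$ and $w_1,\dots,w_n$. It is at most $\frac12\min_aw_a$, and it is fixed by the finitely many places below where $w_0$ is required to be small. The letter $R$ denotes positive constants with the same dependence, whose value may change from line to line. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants.

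Minimizing $H$ over the soft variables leaves the positive definite matrix

$$L_{ab}=K_{ab}-k_ak_b .$$

We say that two glasses interact if $L_{ab}\neq0$. We write $e_a$ for the unit vectors and $l_a=Le_a$.

The force on a glass splits as $F_a=g_a+k_aF_0$, with $g=Lx$. We replace $S$ by $T_0$, the vector $p=\langle F_0g\rangle$ and the matrix $B=\langle gg^T\rangle$. Equation (5) becomes

$$\dot B=-\sum_a\gamma_a\left[l_a(Be_a+k_ap)^T+(Be_a+k_ap)l_a^T-2\theta_al_al_a^T\right], \tag{10}$$

$$\dot p=-\gamma_0p-\sum_a\gamma_a\left[k_a(Be_a+k_ap)+(p_a+k_aT_0-2k_a\theta_a)l_a\right], \tag{11}$$

$$\dot T_0=-2\gamma_0(T_0-\theta_0)+2\sum_a\gamma_a\left[k_a^2(\theta_a-T_0)-k_ap_a\right]. \tag{12}$$

Finally, define

$$\beta_a=w_a-k_a^2w_0,\qquad \delta_a=\beta_a-w_aL_{aa}=k_a^2(w_a-w_0)>0,\qquad Y=\max_a\frac{B_{aa}}{\beta_a}.$$

Since $T_a=B_{aa}+2k_ap_a+k_a^2T_0$, we have the identity

$$y_a-y_0=\frac{B_{aa}-\beta_ay_0+2k_ap_a}{w_a}. \tag{13}$$

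## IV. THE CASE OF ANY NUMBER OF GLASSES

### A. Long-time behavior of the one-time quantities

Let $\bar\gamma=\sum_a\gamma_a$ and $\nu_a=\gamma_a/\bar\gamma$. We use the total clock $\sigma=\sum_am_a$ as the time variable, and a prime denotes $d/d\sigma$.

No glass freezes. Once $\psi(y_a)\ge\frac12$, the Cauchy–Schwarz and arithmetic-geometric mean inequalities give

$$\dot S_{aa}=2\gamma_a\big(\theta_a-\langle x_aF_a\rangle\big)\ge2\gamma_a\big(\theta_a-\sqrt{S_{aa}T_a}\big)\ge-\gamma_aS_{aa}. \tag{14}$$

Since $S_{aa}\to0$, every $m_a$ diverges, and so does $\sigma$.

Appendix B proves that the soft system follows the glasses:

$$y_0/Y\to1,\qquad p/Y\to0 . \tag{15}$$

Equation (13) then gives

$$y_a=Y-\frac{\beta_aY-B_{aa}}{w_a}+o(Y). \tag{16}$$

The mobility depends exponentially on $1/y$. Therefore $\nu_a$ tends to zero whenever $y_a$ is below $Y$ by a fixed fraction, and

$$\sum_a\nu_a(\beta_aY-B_{aa})=o(Y),\qquad \ln\frac1{\bar\gamma}=\frac{1+o(1)}Y . \tag{17}$$

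Inserting Eqs. (15)–(17) in Eq. (10), we obtain the reduced equation

$$B'=-\sum_a\nu_a\left[l_ae_a^TB+Be_al_a^T-2w_aY\,l_al_a^T\right]+o(Y). \tag{18}$$

The energy of the glasses, $U=\frac12{\rm tr}\,L^{-1}B\asymp Y$, obeys $U'=-Y\sum_a\nu_a\delta_a+o(Y)$. At late times, therefore,

$$-R\le(\ln U)'\le-1/R . \tag{19}$$

To return to real time we use $dt=d\sigma/\bar\gamma$. By Eqs. (17) and (19), the last unit of $\sigma$ takes a time at least $e^{1/(RY)}$, and the whole history takes at most a constant plus $\sigma e^{R/Y}$. Also $\sigma\asymp\ln(1/Y)$. Hence

$$Y\asymp1/\ln t . \tag{20}$$

We next compare the clocks of the glasses. Suppose $S_{aa}\le w_aY/8$.

- If $y_a\ge Y/2$, then $S_{aa}\le T_a/4$, and the middle expression in Eq. (14) is nonnegative.
- If $y_a<Y/2$, then $\nu_a=o(1)$, and Eq. (14) gives $(\ln S_{aa})'\ge-o(1)$.

In both cases Eq. (19) shows that $\ln(S_{aa}/U)$ increases at a rate bounded below. It follows that, at late times,

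$$Y/R\le S_{aa}\le RY . \tag{21}$$

Integrating Eq. (14), and using Eqs. (19) and (21), we find for all late $s<t$

$$\frac{\sigma(t)-\sigma(s)}R-R\le m_a(t)-m_a(s)\le\sigma(t)-\sigma(s). \tag{22}$$

The soft clock runs much faster. Integrate Eq. (12) over a window of fixed length $\eta\le1$ in $\sigma$, and let $\Delta$ denote increments over that window. Using $2(T_0-\theta_0)=w_0Y^2(1+o(1))$, we get

$$(1+o(1))\,w_0\int Y^2dm_0=2\int Y\sum_a\nu_a\delta_a\,d\sigma-w_0\,\Delta Y+o(Y).$$

Since $|\Delta Y|\le R\eta Y$, the right-hand side is of order $\eta Y$ when $w_0$ is small. Thus

$$\Delta m_0\asymp\frac{\eta}{w_0Y}\to\infty . \tag{23}$$

Summing over unit windows gives $m_0\asymp\ln t$.

### B. Correlations and responses

We now let $s\to\infty$ with $u$ bounded. By Eqs. (19) and (20), this is the same as keeping $\sigma(t)-\sigma(s)$ bounded.

Let $X(t)$ be a column of $\Phi(t,s)$. It stays bounded, because $X^TKX$ is nonincreasing. Write $x=(X_1,\dots,X_n)$, $z=(KX)_0$ and $\nu={\rm diag}(\nu_a)$. Then

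$$x'=-\nu(Lx+kz),\qquad \dot z=-\gamma_0z+k\cdot\dot x .$$

The second equation gives

$$|z(t)|\le Re^{-[m_0(t)-m_0(s)]}+R\int_s^te^{-[m_0(t)-m_0(t')]}\,d\sigma(t').$$

By Eq. (23), each exponential tends to zero when its two times are a fixed distance apart in $\sigma$. Hence $\int|z|\,d\sigma\to0$, and the first equation gives

$$\Phi_{ab}=\Psi_{ab}+o(1),\qquad\Phi_{a0}=o(1),\qquad\text{where}\quad\Psi'=-\nu L\Psi,\quad\Psi(s,s)=1 . \tag{24}$$

Both $\Psi$ and its inverse are bounded. The remaining factor in Eq. (8) follows from $x=L^{-1}g$ and Eq. (15):

$$(SK)_{ab}=(L^{-1}B)_{ab}+o(Y),\qquad (SK)_{0b}=O(Y). \tag{25}$$

## V. THE CASE OF TWO GLASSES

Let $n=2$ and $\ell=L_{12}\ne0$. Changing the sign of $x_2$ if needed, we take $\ell>0$.

### A. Long-time behavior of the one-time quantities

The solution depends on the parameters

$$d_a=\frac{\delta_a}{\beta_a}\in(0,1),\qquad q_1=\frac{\ell}{L_{11}}\sqrt{\frac{\beta_1}{\beta_2}},\qquad q_2=\frac{\ell}{L_{22}}\sqrt{\frac{\beta_2}{\beta_1}} .$$

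Introduce two linear functions for each glass,

$$\varphi_a(r)=d_a+(1-d_a)q_a^2-q_ar,\qquad V_a(r)=(1-2d_a)(q_a-r), \tag{26}$$

and the cubic

$$P(r)=\varphi_2V_1+\varphi_1V_2-2r\varphi_1\varphi_2 . \tag{27}$$

Appendix C proves that every solution converges:

$$\frac BY\to B_*=\begin{pmatrix}\beta_1&r_*\sqrt{\beta_1\beta_2}\\ r_*\sqrt{\beta_1\beta_2}&\beta_2\end{pmatrix}. \tag{28}$$

Here $r_*\in[-1,1]$ is a root of $P$ at which $\varphi_1$ and $\varphi_2$ are positive. It also proves that, on bounded windows of $\sigma$,

$$\Delta\ln Y=-\rho\,\Delta\sigma+o(1),\qquad\Delta m_a=\rho\Lambda_a\,\Delta\sigma+o(1).$$

The constant $\rho$ is positive and, with the $\varphi_a$ evaluated at $r_*$,

$$\Lambda_1=\frac{\varphi_2}{2L_{11}(d_1\varphi_2+d_2\varphi_1-\varphi_1\varphi_2)},\qquad\Lambda_2=\frac{\varphi_1}{2L_{22}(d_1\varphi_2+d_2\varphi_1-\varphi_1\varphi_2)} . \tag{29}$$

The estimate (20) can now be sharpened, because $Y/U$ converges and $U$ is decreasing. The elapsed time is at most $\sigma e^{(1+o(1))/Y}$. For any fixed $\eta>0$ it is at least $\eta\,e^{(1-R\eta-o(1))/Y}$. Thus $Y\ln t\to1$, and for bounded $u$

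$$\theta_a(t)\ln t\to w_a,\qquad m_a(t)-m_a(s)=\Lambda_au+o(1). \tag{30}$$

Let $\Lambda={\rm diag}(\Lambda_a)$ and $W={\rm diag}(w_a)$. Define symmetric matrices $A$ and $\Sigma$ by

$$A=\Lambda^{1/2}L\Lambda^{1/2},\qquad L^{-1}B_*L^{-1}=\Lambda^{1/2}\Sigma\Lambda^{1/2}.$$

Substituting the limits $B=YB_*$, $Y'=-\rho Y$ and $\nu=\rho\Lambda$ in Eq. (18) gives

$$A\Sigma+\Sigma A-\Sigma=2W . \tag{31}$$

Let $\lambda_1<\lambda_2$ be the eigenvalues of $A$, with eigenvectors $v_1=(\cos\alpha,\sin\alpha)$ and $v_2=(-\sin\alpha,\cos\alpha)$. They satisfy

$$A_{12}=\ell\sqrt{\Lambda_1\Lambda_2}=(\lambda_1-\lambda_2)\sin\alpha\cos\alpha\ne0 .$$

In this basis Eq. (31) reads $(\lambda_i+\lambda_j-1)\,v_i^T\Sigma v_j=2v_i^TWv_j$. The diagonal entries show that $\lambda_j>\frac12$. The off-diagonal entry is

$$v_1^T\Sigma v_2=\frac{2(w_2-w_1)\sin\alpha\cos\alpha}{\lambda_1+\lambda_2-1}. \tag{32}$$

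### B. Correlations and responses

The convergence of the clocks in Eq. (30) implies $\Psi\to e^{-u\Lambda L}$, uniformly for bounded $u$. Equation (31) gives $2W-\Sigma A=(A-1)\Sigma$. Combining these facts with Eqs. (7), (8), (24) and (25), we obtain for the two glasses

$$C(t,s)\ln s\to\Lambda^{1/2}e^{-uA}\,\Sigma\,\Lambda^{1/2}, \tag{33}$$

$$G(t,s)\,\Gamma^{-1}(s)\to\Lambda^{1/2}e^{-uA}\Lambda^{-1/2}, \tag{34}$$

$$\partial_sC(t,s)\,\Gamma^{-1}(s)\ln s\to\Lambda^{1/2}e^{-uA}(A-1)\,\Sigma\,\Lambda^{-1/2}. \tag{35}$$

All these functions are combinations of the two powers $(\ln s/\ln t)^{\lambda_j}$.

## VI. RESULTS AND DISCUSSION

The following statements hold under the two assumptions of Section III B, for every positive definite $S(0)$.

### A. Any number of glasses

**1. The glasses share one time scale.** By Eqs. (19), (20) and (22), every glass obeys

$$u/R-R\le m_a(t)-m_a(s)\le Ru+R \tag{36}$$

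at late times. All glassy clocks thus grow like $\ln\ln t$, while the soft clock grows like $\ln t$. No glass separates its time scale from that of another.

**2. They do not share a temperature.** Let $a$ and $b$ be interacting glasses with $w_a\ne w_b$. Let $s\to\infty$, with any choice of $t(s)\ge s$ that keeps $u$ bounded. Then there is no function $T_*(s)$ such that

$$\partial_sC_{jc}-T_*(s)\,G_{jc}=o\!\left(\frac{\gamma_c(s)}{\ln s}\right)\qquad\text{for }c\in\{a,b\}\text{ and all }j\ge1 . \tag{37}$$

By Eq. (8), $\gamma_c(s)/\ln s$ is the natural size of $\partial_sC_{jc}$. Equation (37) is therefore the FDT with a common temperature, to leading order.

To prove the statement, assume Eq. (37). By Eqs. (7) and (8), its left-hand side is $\gamma_c(s)\,[\Phi(2\Theta-SK-T_*)]_{jc}$. Equations (24) and (25) let us drop the soft component and invert the glassy block of $\Phi$. This gives

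$$Be_c=(2\theta_c-T_*)\,l_c+o(Y),\qquad c\in\{a,b\}.$$

Since $B$ is symmetric and $L_{ab}\ne0$, it follows that $\theta_a-\theta_b=o(Y)$. Say $w_a<w_b$. Then $y_b\le(w_a/w_b+o(1))Y$, so $\nu_b\to0$. This contradicts Eq. (22).

Results 1 and 2 exclude both options of the scenario of Refs. [2,3]. The proof also shows the mechanism. Equal noise temperatures would make the mobilities of two glasses differ by a power of $t$, but both glasses have to keep moving.

### B. Two glasses

We now assume $\ell\ne0$ and $w_1\ne w_2$.

**3. The effective temperatures converge to different functions.** Equations (34) and (35) give, uniformly for bounded $u$,

$$T^a_{\rm eff}(t,s)\ln s\to\mathcal T_a(u)=\frac{\sum_j(v_j)_a^2\,e^{-\lambda_ju}\,\tau_{aj}}{\sum_j(v_j)_a^2\,e^{-\lambda_ju}},\qquad\tau_{aj}=(\lambda_j-1)\frac{(\Sigma v_j)_a}{(v_j)_a}. \tag{38}$$

The number $\tau_{aj}$ is the temperature that glass $a$ assigns to relaxation mode $j$. Expanding $\Sigma v_j$ in the eigenvectors and using Eq. (32), we find

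$$\boxed{\;\tau_{2j}-\tau_{1j}=\frac{2(\lambda_j-1)}{\lambda_1+\lambda_2-1}\,(w_2-w_1),\qquad j=1,2.\;} \tag{39}$$

The case $j=1$ gives $\mathcal T_2(\infty)-\mathcal T_1(\infty)$.

After clearing denominators, $\mathcal T_1(u)=\mathcal T_2(u)$ is a quadratic equation in $e^{-(\lambda_2-\lambda_1)u}$. Its constant and leading coefficients are nonzero multiples of the two differences in Eq. (39). These cannot both vanish, since $\lambda_1\ne\lambda_2$. Hence **the two limiting temperatures differ for all $u\ge0$, with at most two exceptions.**

As a check on the formulas, let $\ell\to0$. Then $r_*\to0$, $\Lambda_a\to1/(2L_{aa}d_a)$ and $\mathcal T_a\to w_a(1-2d_a)/(1-d_a)$. For small $k_a$ this approaches $w_a$, the value found in Ref. [6]. The amplitudes $\Lambda_a$ diverge in that limit, so the aging state is not accessible to an expansion in the couplings at fixed time. For $d_a>\frac12$ the limiting temperature is negative.

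**4. The glasses respond to each other and exchange heat.** By Eq. (34),

$$\frac{G_{12}(t,s)}{\gamma_2(s)}\to\sqrt{\Lambda_1/\Lambda_2}\,\sin\alpha\cos\alpha\,\big(e^{-\lambda_1u}-e^{-\lambda_2u}\big).$$

For $u>0$ this is nonzero, and of the same order as the autoresponses. Equations (32) and (33) also show that $C_{12}\ne C_{21}$ at leading order, so reciprocity fails.

Following Refs. [1,8], we define the heat current from glass 2 to glass 1 through the antisymmetric part of the cross-correlation:

$$J(t)=\frac\ell2\,\partial_t\big[C_{21}(t,s)-C_{12}(t,s)\big]_{s=t}=\frac\ell2\big(\gamma_1\langle F_1x_2\rangle-\gamma_2\langle F_2x_1\rangle\big).$$

We integrate this using Eqs. (28) and (30). The tail is controlled by $|J|\le R\bar\gamma Y$ and Eq. (19). The result is

$$\ln s\int_s^\infty J\,dt\to\frac\ell2\sqrt{\Lambda_1\Lambda_2}\,(A\Sigma-\Sigma A)_{12}=\frac{\ell^2\Lambda_1\Lambda_2}{\lambda_1+\lambda_2-1}\,(w_2-w_1), \tag{40}$$

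where the last step uses Eq. (32). This is a Fourier law in the noise temperatures, valid at any coupling. The factor $\ell^2\Lambda_1\Lambda_2/(\lambda_1+\lambda_2)$ is the familiar conductance of two linear systems attached to two baths. The $-1$ in the denominator comes from aging.

The energy at time $s$ is itself of order $1/\ln s$. The heat exchanged after any age $s$ is therefore a finite fraction of the energy present at that age. The temperatures stay apart in spite of this exchange.

**5. The aging state need not be unique.** Appendix D gives an open set of parameters for which two different roots $r_*$ each attract an open set of initial states. At equal times, Eqs. (8) and (25) give

$$\mathcal T_1(0)=2w_1-\frac{L_{22}\beta_1-\ell\,r_*\sqrt{\beta_1\beta_2}}{\det L}, \tag{41}$$

which is strictly increasing in $r_*$. The two states thus have different effective temperatures, although the Hamiltonian has a single minimum.

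## VII. CONCLUSIONS

Ref. [6] showed perturbatively that two oscillator glasses do not equalize their temperatures, and left open whether a zeroth law lies behind the small conductivity. We have shown that no such law holds in general for sequentially updated oscillator glasses. In the presence of a soft system, any number of glasses age on one time scale without a common temperature. For two glasses we have obtained the limiting temperatures, the aging exponents and the heat current at arbitrary coupling.

The result has three limitations.

- The soft system is essential to our proof, and its barrier must lie below a threshold that we have not optimized.
- For $n\ge3$ we have proved results 1 and 2, but not convergence to a scaling state.
- The bath is at zero temperature and the effective temperatures vanish like $1/\ln t$. The scenario of Refs. [2,3] was formulated for Langevin dynamics. Our result shows that slow relaxation and a common time scale do not by themselves imply it. It does not contradict the solutions of mean-field spin glasses.

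It would be interesting to know whether the same behavior survives at positive bath temperature, in the long interval during which the soft system has equilibrated and the glasses have not.

## APPENDIX A: THE DYNAMICAL EQUATIONS

We follow the calculation of Refs. [6,7]. In this appendix $a$ may also be $0$.

A move of set $a$ is $x_{a,i}\to x_{a,i}+\zeta_i/\sqrt N$, with independent Gaussian $\zeta_i$ of variance $\Delta_a^2=8w_a$. The energy changes by

$$\delta H=\frac1{\sqrt N}\sum_i\zeta_iF_{a,i}+\frac1{2N}\sum_i\zeta_i^2 .$$

For large $N$ this is Gaussian, with mean $4w_a$ and variance $8w_aT_a$. The acceptance probability is therefore $\frac12{\rm erfc}(y_a^{-1/2})$.

By Gaussian integration by parts, the mean displacement of $x_{a,i}$ is $-8w_aF_{a,i}/N$ times the density of $\delta H$ at zero. This equals $-\gamma_aF_{a,i}/N$. The mean square displacement is

$$\frac{4w_a}N\,{\rm erfc}(y_a^{-1/2})=\frac{2\gamma_a\theta_a}N .$$

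One unit of time consists of $N$ attempts for each set. A single move changes $S$ by $O(1/N)$, so $S$ evolves deterministically as $N\to\infty$. Adding the drift and the noise gives Eq. (5). The drift alone gives $\partial_tC=-\Gamma(t)KC$.

A field $h$ on set $b$ replaces $F_b$ by $F_b-h$. At zero magnetization it changes the $T_a$ only at order $h^2$. To first order it just adds $\gamma_bh$ to the drift of $x_b$, which gives Eq. (7). For two sets these are the equations of Ref. [6], with $T_a=2R_a$ and $\gamma_a=f_{R_a}$ in the notation used there.

## APPENDIX B: THE SOFT SYSTEM FOLLOWS THE GLASSES

We prove Eq. (15). Fix $0<\varepsilon<\frac18$. "Late" means that $E$ is below a threshold that depends on $\varepsilon$ and the parameters, but not on the solution.

We have $\|B\|\le RY$ and, by Cauchy–Schwarz, $|p|^2\le Rw_0y_0Y$. The functions $Y$ and $|p|$ are locally Lipschitz. Equations (10) and (11) give, almost everywhere,

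$$|\dot Y|\le R\bar\gamma(Y+T_0),\qquad\frac{d|p|}{dt}\le-\gamma_0|p|+R\bar\gamma(Y+T_0). \tag{B1}$$

Put $M=\max_a4|k_a|/\beta_a\le R$. Equation (13) gives

$$y_a-y_0\le\frac{\beta_a}{w_a}\Big(Y-y_0+\frac{M|p|}2\Big),\qquad y_b-y_0\ge\frac{\beta_b}{w_b}\Big(Y-y_0-\frac{M|p|}2\Big). \tag{B2}$$

The first inequality holds for every glass $a$. The second holds for a glass $b$ with $B_{bb}=\beta_bY$. Note that $\frac12\le\beta_a/w_a\le1$.

We use the two functions

$$Q_1=y_0-(1-\varepsilon)Y-M|p|,\qquad Q_2=y_0-(1+4\varepsilon)Y .$$

*Step 1: eventually $Q_1\ge0$.* Suppose $Q_1\le0$ at a late time. Then $y_0\le Y+R\sqrt{w_0y_0Y}$, which forces $y_0\le2Y$ when $w_0$ is small. Hence $T_0\le2w_0Y$ and $|p|\le R\sqrt{w_0}\,Y$.

For small $w_0$ it follows that $\max_ay_a\ge Y/4$. The glass attaining this maximum has $\nu_a\ge1/n$ and $\theta_a\ge Y/R$. The sum in Eq. (12) is then at least $\bar\gamma Y/R$, again for small $w_0$. Also $2(T_0-\theta_0)\le2w_0y_0^2$. Together with Eq. (B1), this gives

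$$\dot Q_1\ge\gamma_0\big(M|p|-2y_0^2\big)+\bar\gamma Y\Big(\frac1{Rw_0}-R\Big). \tag{B3}$$

If the first term is negative, then $M|p|<8Y^2\le\varepsilon Y/2$. Since $Q_1\le0$, we have $Y-y_0-M|p|/2\ge\varepsilon Y/4$, and Eq. (B2) gives $y_b>y_0$. So $\gamma_0\le\bar\gamma$, and the first term is at least $-\bar\gamma Y$.

In the region considered, $|Q_1|\le RY$ and $|Y'|\le RY$. Therefore

$$(Q_1/Y)'\ge\frac1{Rw_0}-R\ge1$$

for $w_0$ below a threshold that does not depend on $\varepsilon$. Since $\sigma\to\infty$, the function $Q_1$ reaches zero. It cannot become negative afterwards.

*Step 2: eventually $Q_2\le0$.* Suppose $Q_1\ge0$ and $Q_2\ge0$ at a late time. Then $M|p|\le y_0-(1-\varepsilon)Y$, and Eq. (B2) gives for every glass

$$y_0-y_a\ge\tfrac14\big[y_0-(1+\varepsilon)Y\big]\ge\tfrac12\varepsilon y_0 .$$

Hence $\bar\gamma\le2n\gamma_0e^{-\varepsilon/2y_0}$. The terms containing $\bar\gamma$ in Eqs. (12) and (B1) are then negligible compared with $\gamma_0y_0^2$. This yields $\dot y_0\le-\gamma_0y_0^2/2$ and $\dot Q_2<0$. So $Q_2$ cannot cross zero from below.

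Nor can $Q_2$ stay nonnegative forever. The remaining increase of $\sigma$ would be at most

$$4n\int_0^{y_0}e^{-\varepsilon/2y}\,y^{-2}\,dy<\infty,$$

whereas $\sigma\to\infty$.

The inequalities $Q_1\ge0\ge Q_2$ give $|y_0-Y|\le4\varepsilon Y$ and $M|p|\le5\varepsilon Y$. Since $\varepsilon$ is arbitrary, Eq. (15) follows. We have also shown that these inequalities persist once they hold at a late time.

## APPENDIX C: CONVERGENCE FOR TWO GLASSES

We use limits of shifted trajectories, a standard device in the theory of stochastic approximation [13]. The limits turn out to be sliding motions in the sense of Filippov [14].

*Limit motions.* Let $\sigma_j\to\infty$. By Eq. (18), the functions $B(\sigma_j+\sigma)/Y(\sigma_j)$ are uniformly bounded and Lipschitz on bounded intervals. Along a subsequence they converge locally uniformly, and the functions $\nu_a(\sigma_j+\sigma)$ converge weakly.

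We call the result a limit motion. It is defined for all real $\sigma$ and obeys Eq. (18) with no error term. It inherits the bounds (19), (21) and (22). By Eq. (17), $\nu_a=0$ almost everywhere on the set where $B_{aa}<\beta_aY$.

Put

$$b_a=\frac{B_{aa}}{\beta_a},\quad\xi=\frac{B_{12}}{\sqrt{\beta_1\beta_2}},\quad r=\frac\xi Y,\quad\mu_a=L_{aa}\nu_a,\quad D=\mu_1d_1+\mu_2d_2 .$$

Then $|r|\le1$ and $\mu_1+\mu_2\ge1/R$. Using $w_aL_{aa}=(1-d_a)\beta_a$, Eq. (18) becomes

$$b_1'=2Y(\mu_2\varphi_2-D),\qquad b_2'=2Y(\mu_1\varphi_1-D),\qquad\xi'=Y\sum_a\mu_a\big[(1-2d_a)q_a-r\big]. \tag{C1}$$

There are two regimes.

An *excursion* of type 1 is a maximal interval on which $b_1>b_2$. There $\mu_2=0$ and $Y=b_1$, so $r'=\mu_1V_1(r)$. Its length is uniformly bounded, by Eq. (22). At its left endpoint $b_1=b_2$, and Eq. (C1) requires $\varphi_1(r)\le0$. Excursions of type 2 are defined symmetrically.

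On the *line* $b_1=b_2$ we have $b_1'=b_2'$ almost everywhere. Equation (C1) then gives

$$\mu_1\varphi_1=\mu_2\varphi_2,\qquad r'=\mu_1Z_1+\mu_2Z_2,\qquad Z_a\equiv V_a-r\varphi_a . \tag{C2}$$

*A sign property.* There is a constant $\kappa>0$ such that, on the line,

$$\varphi_a(r)\le0\quad\Longrightarrow\quad V_a(r)\le Z_a(r)\le-\kappa . \tag{C3}$$

To see this, note that $\varphi_a\le0$ means $r\ge r_a$, where $r_a=[d_a+(1-d_a)q_a^2]/q_a>0$. In particular $V_a=Z_a+r\varphi_a\le Z_a$. The function $Z_a$ is a convex quadratic, with

$$Z_a(1)=-(1-d_a)(1-q_a)^2,\qquad Z_a(r_a)=-\frac{d_a(1-2d_a)(1-q_a^2)}{q_a}.$$

The interval $[r_a,1]$ is nonempty only if

$$\varphi_a(1)=(1-q_a)\big[d_a-(1-d_a)q_a\big]\le0 .$$

For $q_a\ne1$ this forces $1-2d_a$ and $1-q_a$ to be nonzero and of the same sign. Then $Z_a$ is negative at both ends of the interval, and hence throughout it.

For $q_a=1$ we have $r_a=1$. The variance of the other glass is then proportional to $b_1+b_2-2\xi$, which equals $2Y(1-r)$ on the line. Equation (21) keeps $r$ away from $1$ there, so this case does not occur.

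*There are no excursions.* Let $\bar r=\min(r_1,r_2)$. We claim that there are $\eta,\kappa'>0$ such that $r'\le-\kappa'$ almost everywhere on the set $r\ge\bar r-\eta$. There are three cases.

1. During an excursion of type $a$, $V_a$ starts below $-\kappa$ and obeys $V_a'=-\mu_a(1-2d_a)V_a$. The length of the excursion is bounded, so $r'=\mu_aV_a$ stays below a negative constant.
2. On the line with $r\ge\bar r$, one of the $\varphi_a$ is nonpositive, so $\mu_1\varphi_1=\mu_2\varphi_2\le0$. Every glass with $\mu_a>0$ then has $\varphi_a\le0$, and Eqs. (C2) and (C3) give $r'\le-\kappa(\mu_1+\mu_2)$.
3. On the line with $r$ slightly below $\bar r$, we have $\mu_1:\mu_2=\varphi_2:\varphi_1$. A glass with $r_a>\bar r$ has a small weight $\mu_a$. A glass with $r_a=\bar r$ has $Z_a$ bounded away from zero and negative, by continuity. So $r'$ is again below a negative constant.

A limit motion exists for all negative $\sigma$ and has $|r|\le1$. The claim therefore implies $r\le\bar r-\eta$ at all times, since otherwise $r$ would grow without bound backwards in time. An excursion must start at $r\ge\bar r$, so there are none.

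Every limit motion thus has $b_1=b_2$ and $\varphi_1,\varphi_2>0$. With $\Omega=\varphi_2/L_{11}+\varphi_1/L_{22}$, Eqs. (C1) and (C2) reduce to

$$\mu_1=\frac{\varphi_2}\Omega,\qquad\mu_2=\frac{\varphi_1}\Omega,\qquad r'=\frac{P(r)}{\Omega},\qquad\frac{Y'}Y=-\frac{2(d_1\varphi_2+d_2\varphi_1-\varphi_1\varphi_2)}\Omega . \tag{C4}$$

*Convergence of the actual solution.* The result just obtained shows that $(b_1-b_2)/Y\to0$ along the actual solution.

Suppose that $r(\sigma)$ does not converge. Then it crosses some interval $[r_-,r_+]$ infinitely often in both directions. The cubic $P$ has leading coefficient $-2q_1q_2\ne0$, so we may choose this interval free of zeros of $P$.

Say $P>0$ on it, and let $\sigma_j$ be the last visit to $r_+$ in each downward crossing. Since $r$ is Lipschitz, the crossings have durations bounded below. We obtain a limit motion with $r(0)=r_+$ and $r\le r_+$ on an interval to the right of $0$. This contradicts Eq. (C4). If $P<0$, the same argument applies to upward crossings.

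Hence $r\to r_*$. All limit motions have $r\equiv r_*$, so $P(r_*)=0$ and $\varphi_a(r_*)>0$. By Eq. (C4), they all have the same constant values of $\nu_a$ and of $\rho=-Y'/Y$, and $\rho>0$ by Eq. (19). Taking $\Lambda_a=\nu_a/\rho$ gives Eq. (29) and the other statements of Section V A.

## APPENDIX D: TWO STABLE AGING STATES

Take $q_1=12/13$ and $q_2=1/2$. In the limit $d_1\to0$, $d_2\to1$ the cubic becomes

$$P(r)=\frac1{26}\,(3r-2)(8r-7)\Big(\frac{12}{13}-r\Big),$$

while $r_1\to12/13$ and $r_2\to2$.

For small $d_1>0$ and small $1-d_2>0$ there are thus three simple roots, close to $2/3$, $7/8$ and $12/13$. The largest one lies below $r_1$, because $P(9/10)>0$ and $P(r_1)=\varphi_2(r_1)Z_1(r_1)<0$. Hence $\varphi_1,\varphi_2>0$ at all three roots, and $dP/dr<0$ at the two outer ones.

These parameters can be realized. Choose

$$k_a^2=d_a,\qquad L_{aa}=1-d_a,\qquad\ell^2=q_1q_2L_{11}L_{22},\qquad\frac{w_1}{w_2}=\frac{q_1L_{11}}{q_2L_{22}} .$$

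Since $q_1q_2<1$, the matrices $L$ and $K$ are positive definite. This choice reproduces the required $d_a$ and $q_a$ as $w_0\to0$. The three roots persist for small $w_0>0$ and under small changes of all the parameters.

Let $r_*$ be an outer root. Let $\mathcal N$ be a small closed neighborhood of $B_*$, in the variable $B/Y$, on which $\varphi_1,\varphi_2>0$ and $P$ has the sign of $r_*-r$. We claim that a solution never leaves $\mathcal N$ if the four quantities

$$E,\qquad\|B/Y-B_*\|,\qquad|y_0/Y-1|,\qquad|p|/Y$$

are small enough initially.

Otherwise, take a sequence of solutions that reach the boundary of $\mathcal N$, with these initial quantities tending to zero. By the last statement of Appendix B, the error terms in Eqs. (17) and (18) tend to zero uniformly along this sequence. Shift each solution to its first exit time and pass to the limit. We obtain a solution of Eq. (C1) that stays in $\mathcal N$ and ends on its boundary. It either starts at $B_*$ or extends to $\sigma=-\infty$.

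If $\mathcal N$ is small, Eq. (C1) makes $|b_1-b_2|/Y$ decrease at a rate bounded below whenever it is nonzero. So $b_1\equiv b_2$, and Eq. (C4) applies. The only solution of that equation which starts at $r_*$, or stays in $\mathcal N$ for all negative times, is $r\equiv r_*$. This contradicts the exit and proves the claim.

By Appendix C, a solution that stays in $\mathcal N$ converges to the only root in it. Each of the two outer roots therefore attracts a nonempty open set of initial states.
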